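\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oL}{\overline L}
\newcommand{\uU}{\underline U}
\newcommand{\oX}{\overline X}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Penalization of reflected backward stochastic differential equations with two arbitrary optional barriers}
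\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the modified penalization method for reflected BSDEs with monotone generator and $\LL^p$ data, $p\ge1$, from regulated barriers to arbitrary optional ones. We characterize the arrays of stopping times for which the method converges and show that such arrays always exist. They can be chosen, independently of the generator and the terminal value, so that the control processes converge in the quadratic norm whenever the equation has a solution. With additional left-jump terms, the first components converge uniformly as soon as some regulated process lies between the barriers.
\end{abstract}

\section{Introduction}

The subject of this paper is the penalization method for reflected backward stochastic differential equations (RBSDEs) with a monotone generator $f$, data in $\LL^p$, $p\ge1$, and two optional barriers $L\le U$ whose trajectories need not have one-sided limits.

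RBSDEs with continuous barriers go back to El Karoui et al.\ \cite{EKPPQ} and to Cvitani\'c and Karatzas \cite{CK}. One looks for a triple $(Y,Z,R)$ such that
\[
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+R_T-R_t-\int_t^TZ_r\,dB_r,\qquad L_t\le Y_t\le U_t,\quad t\in[0,T],
\]
where $B$ is a Brownian motion and the finite variation process $R$ acts only when $Y$ touches a barrier. The classical penalization replaces $dR$ by $n(Y-L)^-dt-n(Y-U)^+dt$. It converges for c\`adl\`ag barriers \cite{LX}, even if no semimartingale lies between them \cite{K,KR2}. For less regular barriers its limit satisfies the constraint only for almost every $t$ (see \cite{PX}). Equations in which the constraint holds for every $t$, although the barriers are not right-continuous, were studied in \cite{GIOOQ,GIOQ,KRS1}.

Our starting point is the work of Klimsiak, Rzymowski and S\l omi\'nski \cite{KRS2}. Under a generalized Mokobodzki condition, which asks for a suitably integrable semimartingale between the barriers, they proved two things. First, there is a unique $\LL^p$ solution. Second, if $L$ and $U$ are regulated, this solution is the limit of the solutions of
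\begin{align}
Y^n_t&=\xi+\int_t^Tf(r,Y^n_r,Z^n_r)\,dr-\int_t^TZ^n_r\,dB_r+n\int_t^T\big[(Y^n_r-L_r)^--(Y^n_r-U_r)^+\big]\,dr\nonumber\\
&\quad+\sum_{t\le r<T,\ r\in D_n}(Y^n_{r+}-L_r)^--\sum_{t\le r<T,\ r\in D'_n}(Y^n_{r+}-U_r)^+.\label{i1}
\end{align}
Here $D_n$ and $D'_n$ are finite unions of graphs of stopping times, which exhaust the downward right jumps of $L$ and the upward right jumps of $U$ as $n\to\infty$. By \cite[Theorem 4.4]{KRS2}, $Y^n\to Y$ pointwise and $\int_0^T|Z^n_r-Z_r|^\gamma\,dr\to0$ for $\gamma<2$. Uniform convergence and the exponent $\gamma=2$ are obtained there only when $R$ has no left jumps.

The first result was later extended by Klimsiak and Rzymowski \cite{KR1} to barriers of class (D) separated by any semimartingale. They use a localization procedure, and they point out that penalization is not available for optional barriers. As far as we know this is still so: the later schemes in \cite{LLR,M} also assume regulated barriers. The difficulty is visible for $L=\one_{\{B=0\}}$ in dimension one. This barrier vanishes for almost every $t$, so the classical penalty ignores it. On the other hand, $L_\tau\le\limsup_{s\downarrow\tau}L_s$ at every stopping time $\tau<T$, so there are no right jumps to exhaust.

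We remove the regularity assumption and the restriction $\gamma<2$. In Section \ref{s3} we put $D=\bigcup_nD_n$, let $m_D$ be the sum of the Lebesgue measure and the counting measure on $D$, and call the scheme \emph{admissible} if
\begin{equation}\label{i2}
L_\tau\le\lim_{h\downarrow0}\ m_D\text{-}\!\esssup_{[\tau,\tau+h)}L\quad\text{on }\{\tau<T\}
\end{equation}
for every stopping time $\tau$, and the same holds for $-U$ and $D'=\bigcup_nD'_n$. The schemes of \cite{KRS2} are admissible. We show that admissible schemes exist for all optional barriers.

In Section \ref{s4} we prove that every admissible scheme converges pointwise, and always to the same limit $Y$ (Theorem \ref{tA}). No Mokobodzki condition is needed. It suffices that $\limsup_{s\downarrow\tau}L_s\le\liminf_{s\downarrow\tau}U_s$ at stopping times. Admissibility is also necessary, already for constant generators. If some regulated process lies between the barriers, then $Y$ is regulated and
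\[
\lim_{n\to\infty}\sup_{t\le T}|Y^n_t-Y_t|=\sup_{0<t\le T}|Y_t-Y_{t-}|.
\]
This error disappears when left-jump terms are added to (\ref{i1}) along an array determined by the barriers (Theorem \ref{tB}). If a semimartingale lies between the barriers, then $Y$ is the first component of the unique solution (Theorem \ref{tC}). The existence and uniqueness statement is essentially that of \cite{KR1}. What is new is that the solution is constructed by penalization.

In Section \ref{s5} we turn to $Z^n$. For the arrays of \cite{KRS2}, convergence with $\gamma=2$ can fail even for bounded c\`adl\`ag barriers. We prove that there are nevertheless arrays, depending only on $L$ and $U$, for which the same scheme (\ref{i1}) satisfies $\int_0^T|Z^n_r-Z_r|^2\,dr\to0$ in probability whenever a solution exists (Theorem \ref{tD}). Under the hypotheses of the existence theorems of \cite{KRS2}, and no others, this gives
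\[
E\Big(\int_0^T|Z^n_r-Z_r|^2\,dr\Big)^{q/2}\to0,
\]
with $q=p$ if $p>1$ and with every $q\in(0,1)$ if $p=1$. The arrays are built so that each left jump of $R$ is reproduced by one right jump of the penalty term. They come from the section theorem, so in general they are not explicit.

Several ideas are borrowed. The construction of $D$ combines Doob's optional separability \cite{Doob} with the thin part of a random time (see \cite{ACJ}). We compare the upper and lower limits of a scheme in the spirit of Barles and Perthame \cite{BP}, using $\eps$-contact times as Lepeltier and Maingueneau \cite{LM} do. For $\gamma<2$ we cut out neighbourhoods of the large left jumps, following Peng \cite{Peng}.

\section{Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\FF_t)$, and put $\FF_t=\FF_T$ for $t>T$. All martingales are continuous. Every stopping time $\sigma>0$ is announced by a nondecreasing sequence of stopping times strictly smaller than $\sigma$. We write $\Gamma$ for the set of stopping times with values in $[0,T]$. A \emph{chain} is a nondecreasing sequence in $\Gamma$ that a.s.\ reaches $T$ after finitely many steps.

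By the section theorem \cite[IV.84]{DM}, an optional set contains the graph of a stopping time which is finite with probability arbitrarily close to that of the projection of the set on $\Omega$. Hence an inequality between optional processes that holds at each $\tau\in\Gamma$ holds a.s.\ for all $t$. We use this last fact without comment.

For a process $X$ we put $\oX_{t+}=\limsup_{s\downarrow t}X_s$ and $\oX_{t-}=\limsup_{s\uparrow t}X_s$, where $s\neq t$. The lower limits are denoted by $\underline X_{t\pm}$. If $X$ is optional, these processes are progressively measurable \cite[IV.90]{DM}. We call $X$ \emph{regulated} if it is optional and has finite one-sided limits. Then $\Delta^+X_t=X_{t+}-X_t$ and $\Delta^-X_t=X_t-X_{t-}$, with $X_{0-}=X_0$ and $X_{T+}=X_T$.

We fix $p\ge1$. If $p>1$ we put $q=p$. If $p=1$, statements involving $q$ are meant for every $q\in(0,1)$. We use the following spaces.
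\begin{itemize}
\item For $p>1$, $\DD^p$ consists of the optional $X$ with $|X|_p=(E\sup_t|X_t|^p)^{1/p}<\infty$. The space $\DD^1$ consists of the optional $X$ of class (D), and $|X|_1=\sup_{\tau\in\Gamma}E|X_\tau|$.
\item $\HH$ consists of the progressively measurable $Z$ with $\int_0^T|Z_r|^2dr<\infty$ a.s., and $\HH^q$ of those with $E(\int_0^T|Z_r|^2dr)^{q/2}<\infty$. $\MM_{loc}$ is the space of local martingales.
\item $\VV$ consists of the optional processes $C$ of finite variation with $C_0=0$. We write $C=C^+-C^-$ for the Jordan decomposition, $|C|=C^++C^-$, and $C^*_t=C_t-\sum_{r<t}\Delta^+C_r$. We say that $C\in\VV^p$ if $|C|_T\in\LL^p$.
\end{itemize}
If $X\in\DD^p$, then $|X_t|\le E(\eta|\FF_t)$ for some $\eta\in\LL^p$, and so $\sup_t|X_t|\in\LL^q$. For $p=1$ this follows from the Mertens decomposition of the Snell envelope of $|X|$, see \cite[Appendix I]{DM}.

The data are an $\FF_T$-measurable $\xi$, a process $V\in\VV$, optional processes $L\le U$ with $L_T\le\xi\le U_T$, and a generator $f(t,y,z)$ which is progressively measurable for fixed $(y,z)\in\R\times\R^d$. In the Introduction we took $V=0$. Consider the following conditions, required for all values of the variables.
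\begin{enumerate}
\item[(H1)] $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$ for some $\lambda\ge0$.
\item[(H2)] $y\mapsto f(t,y,z)-\mu y$ is nonincreasing for some $\mu\in\R$.
\item[(H3)] $\xi$, $\int_0^T|f(r,0,0)|\,dr$ and $|V|_T$ belong to $\LL^p$.
\item[(H4)] $f$ is continuous in $y$.
\item[(H5)] $\int_0^T|f(r,y,0)|\,dr<\infty$ a.s.
\item[(Z)] $|f(t,y,z)-f(t,y,0)|\le K(g_t+|y|+|z|)^\nu$ for some $K\ge0$, $\nu\in(0,1)$ and progressively measurable $g\ge0$ with $E\int_0^Tg_r\,dr<\infty$.
\item[(B)] The positive part of $L$ and the negative part of $U$ belong to $\DD^p$.
\end{enumerate}
We write (H) for (H1)--(H5), together with (Z) if $p=1$. \emph{Conditions \textup{(H)} and \textup{(B)} are in force throughout the paper.} The first is the assumption of \cite{KRS2}, and the second is necessary for a process of $\DD^p$ to lie between the barriers. We also use three separation conditions, each stronger than the preceding one.
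\begin{enumerate}
\item[(S1)] $\oL_{\tau+}\le\uU_{\tau+}$ on $\{\tau<T\}$ for every $\tau\in\Gamma$.
\item[(S2)] $L\le X\le U$ for some regulated process $X$.
\item[(S3)] $L\le X\le U$ for some $X\in\MM_{loc}+\VV$.
\end{enumerate}
The generalized Mokobodzki condition of \cite{KRS2} is (S3) with the additional requirements $X\in(\MM_{loc}+\VV^p)\cap\DD^p$ and $\int_0^T|f(r,X_r,0)|\,dr\in\LL^p$.

\begin{definition}
A triple $(Y,Z,R)$ with $Y$ regulated, $Z\in\HH$ and $R\in\VV$ is a \emph{relaxed solution} of RBSDE$(\xi,f+dV,L,U)$ if
\begin{equation}\label{eq}
Y_t=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+V_T-V_t+R_T-R_t-\int_t^TZ_r\,dB_r,\quad t\in[0,T],
\end{equation}
and
\begin{equation}\label{min}
\begin{split}
&\int_0^T\one_{\{Y_{r-}>\oL_{r-}\}}\,dR^{+,*}_r+\sum_{r<T}\one_{\{Y_r>L_r\}}\Delta^+R^+_r=0,\\
&\int_0^T\one_{\{Y_{r-}<\uU_{r-}\}}\,dR^{-,*}_r+\sum_{r<T}\one_{\{Y_r<U_r\}}\Delta^+R^-_r=0.
\end{split}
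\end{equation}
It is a \emph{solution} if in addition $L\le Y\le U$.
\end{definition}

Solutions in this sense are exactly those of \cite[Definition 3.1]{KRS2}. Equation (\ref{eq}) with $R=0$ is called BSDE$(\xi,f+dV)$. For the next theorem see \cite{BDH,KRS1} and \cite[Proposition 3.2, Lemma 3.3]{KRS2}. It applies equally when $T$ is replaced by a stopping time.

\begin{theorem}\label{known}
BSDE$(\xi,f+dV)$ has a unique solution $(Y,Z)\in\DD^p\times\HH^q$. If $(Y',Z')\in\DD^p\times\HH^q$ solves BSDE$(\xi',f'+dV)$, where $\xi\le\xi'$ and $f(\cdot,Y',Z')\le f'(\cdot,Y',Z')$, then $Y\le Y'$.
\end{theorem}

For a regulated $W$, a Borel function $\phi$ and $C\in\VV$ we put
\[
\int_s^t\phi(W)\,dC=\int_{(s,t]}\phi(W_{r-})\,dC^*_r+\sum_{s\le r<t}\phi(W_r)\Delta^+C_r .
\]
Inequalities between differentials refer to this integral. In the rest of this section $W=W_0-C+\int_0^\cdot\zeta_r\,dB_r$, with $C\in\VV$ and $\zeta\in\HH$, and $W^+$ is the positive part of $W$. The Tanaka and It\^o formulas (see \cite[Appendix]{KRS1}) give
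\begin{equation}\label{tan}
W_s^+\le W_t^++\int_s^t\one_{\{W>0\}}\,dC-\int_s^t\one_{\{W_r>0\}}\zeta_r\,dB_r,
\end{equation}
\begin{multline}\label{ito}
W_s^2+\int_s^t|\zeta_r|^2dr+\sum_{s<r\le t}(\Delta^-C_r)^2+\sum_{s\le r<t}(\Delta^+C_r)^2\\
=W_t^2+2\int_s^tW\,dC-2\int_s^tW_r\zeta_r\,dB_r.
\end{multline}

For bounded $\eta$, let $\EE_t(\eta)$ be the first component of the solution of BSDE$(\eta,\lambda|z|)$. It is continuous in $t$, and $\EE_\tau(\eta)=\esssup_QE_Q(\eta|\FF_\tau)$, where $Q$ runs over the Girsanov measures with drift bounded by $\lambda$ (see \cite{EPQ}). Thus $\EE_\tau$ is monotone and subadditive. It commutes with adding $\FF_\tau$-measurable variables and with multiplying by indicators of events in $\FF_\tau$. Let $\alpha\le\beta$ be in $\Gamma$, let $\eta$ be $\FF_\beta$-measurable and let $u>1$. H\"older's inequality gives
\begin{gather}
|\EE_\alpha(\eta)|^u\le E\big(e^{c_u(\beta-\alpha)}|\eta|^u\,\big|\,\FF_\alpha\big),\qquad c_u=\frac{\lambda^2u}{2(u-1)},\label{E1}\\
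|\EE_\alpha(\eta)-E(\eta|\FF_\alpha)|\le(e^{\lambda^2h}-1)^{1/2}\|\eta\|_\infty\quad\text{if }\beta\le\alpha+h.\label{E2}
\end{gather}
Suppose that $\eta_n$ are uniformly bounded and $\eta_n\to\eta$ a.s.\ (resp.\ in probability). By (\ref{E1}) and Doob's inequality, $\sup_t|\EE_t(\eta_n)-\EE_t(\eta)|\to0$ a.s.\ (resp.\ in probability). Applying this to $\sup_{m\ge n}\eta_m$, we get $\limsup_n\EE_t(\eta_n)\le\EE_t(\limsup_n\eta_n)$ for every uniformly bounded sequence.

\begin{lemma}\label{basic}
Let $W$ be bounded on $[\alpha,\beta]$ and satisfy $\one_{\{W>0\}}dC\le(\phi_r+\lambda|\zeta_r|)\,dr$ there, where $\phi\ge0$ and $\int_\alpha^\beta\phi_r\,dr$ is bounded. Then
\[
W^+_\alpha\le\EE_\alpha\Big(W_\beta^++\int_\alpha^\beta\phi_r\,dr\Big).
\]
On $\{\alpha<\beta\}$ one may replace $W_\beta$ by $W_{\beta-}$.
\end{lemma}
\begin{proof}
Let $Q$ have drift $\lambda\one_{\{\zeta\ne0\}}\zeta/|\zeta|$. The process $\int_\alpha^\cdot\one_{\{W_r>0\}}(\lambda|\zeta_r|\,dr-\zeta_r\,dB_r)$ is a continuous local $Q$-martingale. By (\ref{tan}) it is bounded below on $[\alpha,\beta]$, so it is a $Q$-supermartingale there. Now use (\ref{tan}) with $t=\beta$, or with $t\uparrow\beta$, and apply $E_Q(\cdot|\FF_\alpha)$.
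\end{proof}

\begin{lemma}\label{energy}
Let $N$ be a random variable such that $|W_t|\le N$ and $\int_\alpha^tW\,dC\le N^2+\lambda\int_\alpha^t|W_r||\zeta_r|\,dr$ for $t\in[\alpha,\beta]$. Then for every $u>0$,
\[
E\Big(\Big(\int_\alpha^\beta|\zeta_r|^2dr\Big)^{u/2}\Big|\FF_\alpha\Big)\le c(u,\lambda,T)\,E(N^u|\FF_\alpha).
\]
\end{lemma}
\begin{proof}
Put $I_t=\int_\alpha^t|\zeta_r|^2dr$. By (\ref{ito}), $I_t\le cN^2+4|\int_\alpha^tW_r\zeta_r\,dB_r|$. Let $\beta_j$ be the minimum of $\beta$ and the time at which $I$ reaches $j$. The Burkholder--Davis--Gundy inequality gives
\[
E(I_{\beta_j}^{u/2}|\FF_\alpha)\le cE(N^u+N^{u/2}I_{\beta_j}^{u/4}|\FF_\alpha).
\]
Apply Young's inequality and let $j\to\infty$.
\end{proof}

\section{Penalization scheme for optional barriers}\label{s3}

\subsection{Arrays of stopping times}

A subset of $\Omega\times[0,T]$ is \emph{thin} if it is the union of the graphs of countably many stopping times with values in $[0,T]\cup\{\infty\}$. An \emph{array} is a nondecreasing sequence $(D_n)$ of finite unions of such graphs. We always write $D$ for $\bigcup_nD_n$. Every thin set arises in this way. Let $m_D$ be the sum of the Lebesgue measure on $[0,T]$ and the counting measure on the section of $D$.

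\begin{definition}
A thin set $D$ \emph{controls} an optional process $X$ if for all $\tau\in\Gamma$ and all rational $a$, a.s.\ on $\{\tau<T,\,X_\tau>a\}$,
\[
m_D\big(\{X>a\}\cap[\tau,\tau+h)\big)>0\quad\text{for every }h>0.
\]
\end{definition}

This is condition (\ref{i2}) for $X$. A regulated $X$ is controlled by $D$ if and only if $\{\Delta^+X<0\}\subset D$ up to an evanescent set. The process $\one_{\{B=0\}}$ is controlled by the set of first zeros of $B$ after rational times.

\begin{proposition}\label{sets}
Let $X$ be an optional process.
\begin{enumerate}[\rm(i)]
\item There is a thin set $J(X)$, containing the times $0$ and $T$, such that for every $\tau\in\Gamma$,
\begin{equation}\label{JX}
X_\tau\vee\oX_{\tau-}\le\oX_{\tau+}\quad\text{a.s.\ on }\{\tau\notin J(X)\}.
\end{equation}
\item Some thin set controls $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For rational $a$ and rational $s\in(0,T)$ put $\ell_{a,s}=\sup\{r<s:X_r>a\}$, with $\sup\emptyset=0$. This is a random variable by the projection theorem. The essential union of the events $\{\tau=\ell_{a,s}\}$, $\tau\in\Gamma$, is attained along countably many stopping times. Let $J(X)$ consist of their graphs, for all $(a,s)$, and of the graphs of $0$ and $T$. Then for each $\tau\in\Gamma$ we have $\tau\in J(X)$ a.s.\ on $\bigcup_{a,s}\{\tau=\ell_{a,s}\}$.

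Suppose that $0<t<T$ and $\oX_{t+}<X_t\vee\oX_{t-}$. Take a rational $a$ strictly between these two numbers, and a rational $s>t$ such that $X\le a$ on $(t,s)$. Then $t=\ell_{a,s}$. This proves (\ref{JX}).

(ii) Let $a$ be rational and let $I$ be an open interval with rational endpoints. By the section theorem, $\{X>a\}\cap I$ contains a thin set which a.s.\ has a nonempty section whenever $\{X>a\}\cap I$ has one. Let $D$ be the union of all these thin sets and of $J(X)$. Consider $\tau\in\Gamma$ on the event $\{\tau<T,X_\tau>a\}$. If $\tau\in D$, there is nothing to prove. Otherwise $\oX_{\tau+}>a$ by (\ref{JX}), and so $\{X>a\}\cap D$ meets $(\tau,\tau+h)$ for every $h>0$.
\end{proof}

From now on we put
\[
J=J(L+V)\cup J(-U-V).
\]

\subsection{Definition of the scheme and a priori estimates}

A \emph{scheme} is given by three arrays $(D_n)$, $(D'_n)$, $(G_n)$. We require $G=\emptyset$ unless (S2) holds. Its $n$-th term is the triple $(Y^n,Z^n,R^n)$, with $(Y^n,Z^n)\in\DD^p\times\HH^q$, that satisfies (\ref{eq}) with
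\begin{align}
R^n_t&=n\int_0^t\big[(Y^n_r-L_r)^--(Y^n_r-U_r)^+\big]\,dr\nonumber\\
&\quad+\sum_{r<t,\ r\in D_n}(Y^n_{r+}+\Delta^+V_r-L_r)^--\sum_{r<t,\ r\in D'_n}(Y^n_{r+}+\Delta^+V_r-U_r)^+\nonumber\\
&\quad+\sum_{0<r\le t,\ r\in G_n}\big[(Y^n_r+\Delta^-V_r-\oL_{r-})^--(Y^n_r+\Delta^-V_r-\uU_{r-})^+\big].\label{Rn}
\end{align}
Existence and uniqueness are shown in Lemma \ref{bound}. For $G=\emptyset$ this is the equation used in \cite{KRS2}.

\begin{definition}
The scheme is \emph{admissible} if $D$ controls $L+V$ and $D'$ controls $-U-V$.
\end{definition}

By Proposition \ref{sets}, there are always admissible schemes whose arrays depend only on $L$, $U$ and $V$.

\begin{remark}\label{norm}
In the proofs we may assume that
\begin{equation}\label{N}
\xi=0,\qquad V=0,\qquad f(\cdot,0,0)=0,\qquad\mu=0.
\end{equation}
Indeed, let $(Y^0,Z^0)$ solve BSDE$(\xi,f+dV)$. Replace each $X\in\{Y,L,U\}$ by $e^{\mu t}(X_t-Y^0_t)$, replace $Z$ by $e^{\mu t}(Z_t-Z^0_t)$ and $dR$ by $e^{\mu t}dR$, and replace $f$ by
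\[
e^{\mu t}\big[f(t,Y^0_t+e^{-\mu t}y,Z^0_t+e^{-\mu t}z)-f(t,Y^0_t,Z^0_t)\big]-\mu y.
\]
This preserves (\ref{eq}), (\ref{min}), (\ref{Rn}), (H1)--(H5), (B) and (S1)--(S3). Condition (Z) holds with any exponent $\nu'\in(\nu,1)$ and with $1+g+|Y^0|+|Z^0|^{\nu/\nu'}$ in place of $g$. Since $Y^0+V$ is continuous, admissibility and the property (\ref{JX}) of the sets making up $J$ are preserved too. \emph{We assume \textup{(\ref{N})} in all remaining lemmas, propositions and proofs, unless we say otherwise. The theorems are stated for general data.}
\end{remark}

Let $\pi_t$ be the projection of $\R$ onto $[L_t,U_t]$. Under (S2) we have $\oL_{t-}\le\uU_{t-}$, and we let $\pi_{t-}$ be the projection onto $[\oL_{t-},\uU_{t-}]$.

\begin{lemma}\label{bound}
Given $X\in\DD^p$, there is a continuous semimartingale $\Lambda\in\DD^p$ with $|X|\le\Lambda$, $L\le\Lambda$, $U\ge-\Lambda$ and the following properties.
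\begin{enumerate}[\rm(i)]
\item If $\beta\in\Gamma$ and $\eta$ is $\FF_\beta$-measurable with $|\eta|\le\Lambda_\beta$, then the solution of BSDE$(\eta,f)$ on $[0,\beta]$ is bounded by $\Lambda$ in absolute value.
\item For every scheme and every $n$, the triple $(Y^n,Z^n,R^n)$ exists and is unique. It is a relaxed solution, and $|Y^n|\le\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $h(t,z)=\lambda|z|$ if $p>1$, and $h(t,z)=\lambda|z|\wedge K(g_t+|z|)^\nu$ if $p=1$. As a function of $|z|$, $h$ is concave, nondecreasing and between $0$ and $\lambda|z|$, so it is $\lambda$-Lipschitz. Take $\eta_0\in\LL^p$ with $|X_t|\vee L_t\vee(-U_t)\le E(\eta_0|\FF_t)$, and let $\Lambda$ solve BSDE$(\eta_0,h)$. Then $\Lambda_t\ge E(\eta_0|\FF_t)$. The generators
\[
f_n(t,y,z)=f(t,y,z)+n(y-L_t)^--n(y-U_t)^+,\qquad n\ge0,
\]
satisfy (H), and $\pm f_n(t,\pm\Lambda_t,\pm z)\le h(t,z)$. By Theorem \ref{known}, assertion (i) holds for every $f_n$.

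Arrange the points of $D_n\cup D'_n\cup G_n\cup\{0,T\}$ in increasing order. Between consecutive points the penalized equation is a BSDE with generator $f_n$. On $G_n$ it prescribes $Y^n_{r-}=\pi_{r-}(Y^n_r)$. On $D_n\setminus D'_n$, $D'_n\setminus D_n$ and $D_n\cap D'_n$ it prescribes that $Y^n_r$ equals $Y^n_{r+}\vee L_r$, $Y^n_{r+}\wedge U_r$ and $\pi_r(Y^n_{r+})$, respectively. These maps send $[-\Lambda_r,\Lambda_r]$ into itself. Backward induction now gives existence, uniqueness and the bound.

The same rules show that the jumps of $R^n$ obey (\ref{min}). So does its absolutely continuous part, because $L_r\le\oL_{r-}$ and $U_r\ge\uU_{r-}$ for all but countably many $r$, as is the case for any real function.
\end{proof}

Put $\psi_r=|f(r,\Lambda_r,0)|+|f(r,-\Lambda_r,0)|$. Then $\int_0^T\psi_r\,dr<\infty$ a.s., and $|f(r,y,z)|\le\psi_r+\lambda|z|$ for $|y|\le\Lambda_r$. By $\{\tau_k\}$, with $k$ large, we denote a chain of strictly positive stopping times such that
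\[
\Lambda_t+\int_0^t\psi_r\,dr\le k,\qquad t\le\tau_k .
\]

\begin{lemma}\label{local}
Let $(Y,Z,R)$ be a relaxed solution with $|Y|\le\Lambda$. Let $\alpha\le\beta\le\tau_k$ be stopping times, and let $c$ be bounded and $\FF_\alpha$-measurable, with $L\le c$ on $(\alpha,\beta)$. Then
\[
(Y_t-c)^+\le\EE_t\Big((Y_\beta-c)^++\int_\alpha^\beta\psi_r\,dr\Big),\qquad t\in(\alpha,\beta).
\]
This extends to $t=\alpha$ on $\{L_\alpha\le c\}$. On $(\alpha,\beta)$ it remains true with $Y_{\beta-}$ in place of $Y_\beta$. The analogous statements hold for $(c-Y)^+$ when $U\ge c$.
\end{lemma}
\begin{proof}
Start from a stopping time in $(\alpha,\beta)$, or from $\alpha$ if $L_\alpha\le c$. By (\ref{min}), $\one_{\{Y>c\}}dR\le0$ from then up to $\beta$. Hence Lemma \ref{basic} applies to $W=Y-c$ with $\phi=\psi$.
\end{proof}

\section{Convergence of the scheme and existence of solutions}\label{s4}

\subsection{Pointwise convergence}

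We first show that an admissible scheme satisfies the constraint in the limit. We then show that this alone forces convergence.

\begin{lemma}\label{constraint}
Assume \textup{(S1)}. For an admissible scheme, $L\le\liminf_nY^n$ and $\limsup_nY^n\le U$.
\end{lemma}
\begin{proof}
By symmetry we treat only $L$. We have $Y^n_T\ge L_T$, and at each point of $D$ we have $Y^n\ge L$ for large $n$. So it suffices to fix a stopping time $\tau\le\tau_k$ and a rational $a$, and to prove that $\liminf_nY^n_\tau\ge a$ on
\[
F=\{\tau<\tau_k,\ \tau\notin D,\ L_\tau>a\}.
\]
For $h>0$ put
\[
\rho=\inf\{t\ge\tau:U_t<a\}\wedge(\tau+h)\wedge\tau_k,\qquad
\rho_n=\rho\wedge\inf\{t\ge\tau:t\in D_n,\ L_t>a\},
\]
and let $A_t=\int_\tau^t\one_{\{L_r>a\}}dr$. On $F$, admissibility and (S1) give $\uU_{\tau+}\ge\oL_{\tau+}\ge L_\tau>a$. Also $U_\tau>a$ on $F$, so $\rho>\tau$ there.

Since $U\ge a$ on $[\tau,\rho)$, we have $\one_{\{Y^n<a\}}dR^n\ge n(a-Y^n)^+dA$ on $[\tau,\rho]$. Hence Lemma \ref{basic} applies to $W=e^{-nA}(a-Y^n)$ with $\phi=\psi$. As $Y^n_{\rho_n}>a$ on $\{\rho_n<\rho\}$, we get
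\[
(a-Y^n_\tau)^+\le\EE_\tau\Big((k+|a|)e^{-nA_\rho}\one_{\{\rho_n=\rho\}}+\int_\tau^\rho\psi_r\,dr\Big).
\]
On $F$, admissibility shows that either $A_\rho>0$, or $\rho_n<\rho$ for large $n$. So the first term under $\EE_\tau$ tends to zero on $F$. Let $n\to\infty$ and then $h\to0$.
\end{proof}

\begin{proposition}\label{abstract}
Assume \textup{(S1)}. Let $(Y^n,Z^n,R^n)$ be any sequence of relaxed solutions such that $|Y^n|\le\Lambda$, $L\le\liminf_nY^n$ and $\limsup_nY^n\le U$. Then a.s.\ $Y^n_t$ converges for every $t\in[0,T]$.
\end{proposition}
\begin{proof}
Put $\hat Y=\limsup_nY^n$, $\check Y=\liminf_nY^n$ and $W=\hat Y-\check Y$. These processes are optional, and $W_T=0$. Fix $\tau\in\Gamma$ and $\eps>0$, and let
\[
\theta=\inf\{t\ge\tau:W_t\le\eps\}.
\]

{\bf Step 1.} We show that $W_\theta\le\eps$. It is enough to prove that $F=\{\theta<\tau_k,\,W_\theta>\eps\}$ is null, and we work on this event of $\FF_\theta$. Put $c=\oL_{\theta+}\vee(-k)$ and $c'=\uU_{\theta+}\wedge k$. By (S1), $-k\le c\le c'\le k$. For $\delta>0$ let
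\[
\beta=\inf\{t>\theta:L_t>c+\delta\text{ or }U_t<c'-\delta\}\wedge\tau_k,
\]
so that $\beta>\theta$. Suppose that, on some event $F'\subset F$, the time $\theta$ is a limit from the right of points of an optional set $S$. The section theorem then gives stopping times $\rho_j$ such that
\begin{equation}\label{rho}
\theta<\rho_j\le\beta\wedge(\theta+1/j)\ \text{ on }F,\qquad P(F'\cap\{\rho_j\notin S\})\to0.
\end{equation}

First take $S=\{L>c-\delta\}$ and $F'=F\cap\{c>-k\}$. We have $U\ge c-\delta$ on $(\theta,\beta)$. Apply Lemma \ref{local} to $Y^n$, let $n\to\infty$ and then $t\downarrow\theta$. This yields
\[
\limsup_{t\downarrow\theta}(c-\delta-\check Y_t)^+\le\EE_\theta\Big((c-\delta-\check Y_{\rho_j})^++\int_\theta^{\rho_j}\psi_r\,dr\Big).
\]
Since $\check Y\ge L$, the right-hand side tends to zero in probability on $F'$. As $\delta$ is arbitrary, we obtain the first inequality in
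\begin{equation}\label{cc}
\liminf_{t\downarrow\theta}\check Y_t\ge c,\qquad\limsup_{t\downarrow\theta}\hat Y_t\le c'.
\end{equation}
It is trivial on $\{c=-k\}$, and the second inequality is symmetric.

Now take $S=\{W\le\eps\}$ and $F'=F$ in (\ref{rho}). This is allowed by the definition of $\theta$. By (\ref{min}), $Y^n_\theta\le Y^n_{\theta+}\vee L_\theta$. On $F$ we have $\hat Y_\theta>\check Y_\theta\ge L_\theta$, so $\hat Y_\theta\le\limsup_nY^n_{\theta+}$. Lemma \ref{local} therefore gives
\[
\hat Y_\theta\le\EE_\theta\Big(\hat Y_{\rho_j}\vee(c+\delta)+\int_\theta^{\rho_j}\psi_r\,dr\Big).
\]
By (\ref{E2}) and (\ref{cc}), the right-hand side is at most $E(\hat Y_{\rho_j}|\FF_\theta)+\delta+o(1)$, where $o(1)\to0$ in probability as $j\to\infty$. In the same way, $\check Y_\theta\ge E(\check Y_{\rho_j}|\FF_\theta)-\delta-o(1)$. Subtracting and using (\ref{rho}), we get $W_\theta\le\eps+2\delta$ on $F$. Hence $P(F)=0$.

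{\bf Step 2.} Now put $\alpha=\tau\wedge\tau_k$ and $\beta=\theta\wedge\tau_k$. Let $(\hat X,\hat H)$ and $(\check X,\check H)$ solve BSDE$(\hat Y_\beta,f)$ and BSDE$(\check Y_\beta,f)$ on $[0,\beta]$. Both $\hat X$ and $\check X$ are bounded by $\Lambda$. We show that
\begin{equation}\label{WX}
W_\alpha\le\hat X_\alpha-\check X_\alpha.
\end{equation}
Let $\kappa\in[0,2k]$ be the least nonnegative constant such that a.s.\ $\hat Y\le\hat X+\kappa$ on $[\alpha,\beta]$, and put $\kappa'=(\kappa-\eps)^+$. On $[\alpha,\beta)$ we have
\[
L\le\check Y\le\hat Y-\eps\le\hat X+\kappa'.
\]
By (\ref{min}), (H1) and (H2), Lemma \ref{basic} applies to $Y^n-\hat X-\kappa'$ with $\phi=0$. Thus for $t\in[\alpha,\beta]$,
\[
(Y^n_t-\hat X_t-\kappa')^+\le\EE_t\big((Y^n_\beta-\hat Y_\beta)^+\big)\to0.
\]
Hence $\kappa\le\kappa'$, that is, $\kappa=0$. By symmetry $\check Y\ge\check X$ on $[\alpha,\beta]$, and (\ref{WX}) follows.

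{\bf Step 3.} We show that $\sup_tW_t\in\LL^u$ for some $u>1$. For $p>1$ this is clear, so let $p=1$ and put $N=\sup_t\Lambda_t$. By (\ref{WX}), (\ref{tan}), (H2) and (Z),
\[
W_\alpha\le E\Big(W_\beta+2K\int_\alpha^\beta(g_r+\Lambda_r+|\hat H_r|+|\check H_r|)^\nu dr\Big|\FF_\alpha\Big).
\]
Apply H\"older's inequality in $r$, and Lemma \ref{energy} with exponent $\nu$ to $\hat X$ and $\check X$. We get $W_\alpha\le E(W_\beta+\Theta|\FF_\alpha)$, where $\Theta=c_0(N^\nu+\int_0^Tg_r^\nu\,dr)$ and $c_0$ does not depend on $\tau$, $\eps$ or $k$. Since $W$ is of class (D), we may let $k\to\infty$. By Step 1, $W_\tau\le\eps+E(\Theta|\FF_\tau)$. As $\tau$ and $\eps$ are arbitrary, $W_t\le E(\Theta|\FF_t)$ for all $t$. Finally, $\Theta\in\LL^u$ for $1<u<1/\nu$, and Doob's inequality applies.

{\bf Step 4.} By (\ref{WX}), Lemma \ref{basic} and Step 1,
\[
W_{\tau\wedge\tau_k}\le\EE_{\tau\wedge\tau_k}(W_{\theta\wedge\tau_k})\le\eps+\EE_{\tau\wedge\tau_k}(W_{\tau_k}).
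\]
By Step 3, $W_{\tau_k}\to W_T=0$ in $\LL^u$. So (\ref{E1}) gives $W_\tau\le\eps$, and therefore $W=0$.
\end{proof}

\begin{theorem}\label{tA}
\begin{enumerate}[\rm(i)]
\item Assume \textup{(S1)}. There is $Y\in\DD^p$ with $L\le Y\le U$ such that, for every admissible scheme, a.s.\ $Y^n_t\to Y_t$ for all $t\in[0,T]$.
\item Conversely, consider a scheme with $G=\emptyset$. If $L\le\liminf_nY^n$ and $\limsup_nY^n\le U$ for every constant generator, then the scheme is admissible.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Convergence follows from Lemma \ref{bound}, Lemma \ref{constraint} and Proposition \ref{abstract}. The proposition also applies to the sequence obtained by interlacing two admissible schemes, so their limits agree.

(ii) Here we do not use (\ref{N}). Adding $V$ to $Y^n$, $L$ and $U$, and $V_T$ to $\xi$, we may assume that $V=0$. Fix $\tau\in\Gamma$ and a rational $a$, and put
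\[
\rho=\inf\{t\ge\tau:m_D(\{L>a\}\cap[\tau,t])>0\}\wedge T,\qquad F=\{\tau<\rho,\ L_\tau>a\}.
\]
We have to prove that $P(F)=0$. Let $f\equiv-c$ with $c>0$, and let $M$ be a uniformly integrable martingale with $M\ge L$ and $M_T\ge\xi$. By (\ref{tan}), $Y^n\le M$ for all $n$ and $c$. By the choice of $\rho$, $\one_{\{Y^n>a\}}dR^n\le0$ on $[\tau,\rho]$. So (\ref{tan}) gives, for $\beta=(\tau+s)\wedge\rho$ and $s\ge0$,
\begin{equation}\label{nec}
E\one_F(Y^n_\tau-a)^++cE\one_F\int_\tau^\beta\one_{\{Y^n_r>a\}}dr\le E\one_F(Y^n_\beta-a)^+.
\end{equation}
The right-hand side is at most $c_1=E(M_T-a)^+$. Taking $s=T$ first, we find $s=s(n,c)\le c^{-1/2}$ such that $P(F\cap\{\tau+s<\rho,\,Y^n_{\tau+s}>a\})\le c_1c^{-1/2}$. For this $s$,
\[
P(F\cap\{Y^n_\beta>a\})\le c_1c^{-1/2}+P(\tau<\rho\le\tau+c^{-1/2}).
\]
Since $Y^n\le M$, the right-hand side of (\ref{nec}) tends to zero as $c\to\infty$, uniformly in $n$. By the assumption and Fatou's lemma, $E\one_F(L_\tau-a)=0$, so $P(F)=0$. Positive constant generators give the assertion for $D'$.
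\end{proof}

In particular, under (S1), the classical penalization converges to a process between the barriers for all generators if and only if the empty set controls $L+V$ and $-U-V$.

\begin{remark}
Condition (S1) cannot be dropped. Let $f=0$, $V=0$, $L_0=-1$, $U_0=1$ and $L_t=U_t=\sin(1/t)$ for $t>0$. Choose $t_n\downarrow0$ in $(0,T)$ with $t_n\le n^{-2}$ and $\sin(1/t_n)=(-1)^n$. The scheme with $D_n=D'_n=\{t_1,\dots,t_n\}$ is admissible, but $|Y^n_0-(-1)^n|\le2/n$.
\end{remark}

\subsection{Uniform convergence}

From now on $Y$ denotes the limit in Theorem \ref{tA}. Uniform limits of regulated processes are regulated, so (S2) is necessary for $Y^n\to Y$ to hold uniformly. With left-jump terms it is also sufficient.

\begin{theorem}\label{tB}
Assume \textup{(S2)}. Then $Y$ is regulated, $Y+V$ is continuous outside $J$, and for every admissible scheme
\begin{equation}\label{exact}
\lim_{n\to\infty}\sup_{t\le T}|Y^n_t-Y_t|=\sup_{t\notin G}|\Delta^-(Y+V)_t|\quad\text{a.s.}
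\end{equation}
If the right-hand side vanishes, and in particular if $J\subset G$, then $|Y^n-Y|_p\to0$.
\end{theorem}
\begin{proof}
Let $X$ be regulated, with $L\le X\le U$. After truncation, $|X|\le\Lambda$. For $\eps>0$ put $\theta_0=0$ and
\begin{equation}\label{part}
c_j=X_{\theta_j+},\qquad\theta_{j+1}=\inf\Big\{t>\theta_j:|X_t-c_j|+\int_{\theta_j}^t\psi_r\,dr>\eps\Big\}\wedge\tau_k.
\end{equation}
Since $X$ is regulated, these times increase strictly until they reach $\tau_k$, which takes finitely many steps. On $(\theta_j,\theta_{j+1})$ we have $L\le c_j+\eps$ and $U\ge c_j-\eps$.

{\bf Step 1.} We show that $Y$ is regulated. Put $A_t=(Y_t-c_j-\eps)^++\int_0^t\psi_r\,dr$. Letting $n\to\infty$ in Lemma \ref{local}, we get $A_\alpha\le\EE_\alpha(A_\beta)$ on $\{\alpha>\theta_j\}$ for all stopping times $\alpha\le\beta\le\theta_{j+1}$. By (\ref{E1}) with $u=2$, the nonnegative process
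\[
\one_{\{t>\theta_j\}}\,e^{\lambda^2(t\wedge\theta_{j+1})}A^2_{t\wedge\theta_{j+1}}
\]
is a bounded optional strong submartingale. It is therefore regulated by Mertens' theorem \cite[Appendix I]{DM}. Thus $(Y-c_j-\eps)^+$, and likewise $(c_j-\eps-Y)^+$, has one-sided limits on $(\theta_j,\theta_{j+1})$, including at the endpoints. On this interval $Y$ is within $\eps$ of $c_j+(Y-c_j-\eps)^+-(c_j-\eps-Y)^+$. Hence the paths of $Y$ are uniform limits of regulated functions.

{\bf Step 2.} We show that
\begin{equation}\label{left}
Y_{t-}=\pi_{t-}(Y_t),\qquad t\in(0,T].
\end{equation}
Let $\alpha_i$ announce a stopping time $\sigma$ with $0<\sigma\le\tau_k$. For rational $c$ put $\beta_i=\inf\{t\ge\alpha_i:L_t>c\}\wedge\sigma$ and $F=\{Y_\sigma\vee\oL_{\sigma-}<c\}$. Letting $n\to\infty$ in Lemma \ref{local}, we get
\[
(Y_{\alpha_i}-c)^+\le\EE_{\alpha_i}(\eta_i),\qquad\eta_i=(Y_{\beta_i}-c)^++\int_{\alpha_i}^{\beta_i}\psi_r\,dr.
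\]
On $F$ we have $\beta_i=\sigma$ for large $i$. So $\limsup_i\eta_i\le\eta$, where $\eta=(k+|c|)\one_{F^c}$. Therefore $(Y_{\sigma-}-c)^+\le\EE_\sigma(\eta)=\eta$, which vanishes on $F$. It follows that $Y_{\sigma-}\le Y_\sigma\vee\oL_{\sigma-}$. By symmetry, $Y_{\sigma-}\ge Y_\sigma\wedge\uU_{\sigma-}$. Together with $\oL_{\sigma-}\le Y_{\sigma-}\le\uU_{\sigma-}$, this gives (\ref{left}).

{\bf Step 3.} Put $\delta^n=Y^n-Y$. For $t\notin G$ we have $Y^n_{t-}=Y^n_t$. For $t\in G$, $t>0$, we have $Y^n_{t-}=\pi_{t-}(Y^n_t)$ for large $n$. By (\ref{left}),
\begin{equation}\label{dleft}
\delta^n_{t-}\to\one_{\{t\notin G\}}\Delta^-Y_t,\qquad t\in[0,T].
\end{equation}
Now take $X=Y$ in (\ref{part}), and let $\beta$ be a stopping time with $\theta_j\le\beta\le\theta_{j+1}$. Lemma \ref{local}, with the levels $c_j\pm\eps$, gives
\[
|\delta^n_t|\le3\eps+\EE_t(|\delta^n_{\beta-}|),\qquad t\in(\theta_j,\beta).
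\]
If $\beta$ is the maximum of $\theta_j$ and a term of a sequence announcing $\theta_{j+1}$, the same bound holds with $\delta^n_\beta$ in place of $\delta^n_{\beta-}$. Since $\delta^n_\beta\to0$, for such $\beta$ we get $\limsup_n\sup_{\theta_j<t<\beta}|\delta^n_t|\le3\eps$. To the left of $\theta_{j+1}$ we use the bound with $\beta=\theta_{j+1}$, together with (\ref{dleft}) and the continuity of $\EE_t$ in $t$. As $\eps$ and $k$ are arbitrary,
\begin{equation}\label{relax}
\limsup_{n\to\infty,\ s\downarrow t}|\delta^n_s|=0,\qquad\limsup_{n\to\infty,\ s\uparrow t}|\delta^n_s|\le\one_{\{t\notin G\}}|\Delta^-Y_t|
\end{equation}
for all $t<T$ and all $t>0$, respectively. Relations (\ref{dleft}) and (\ref{relax}) carry over to general data, with $\Delta^-(Y+V)$ in place of $\Delta^-Y$. Together with pointwise convergence and the compactness of $[0,T]$, they give (\ref{exact}). Convergence in $|\cdot|_p$ follows from uniform convergence because $|\delta^n|\le2\Lambda$ and $\Lambda\in\DD^p$.

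{\bf Step 4.} By (\ref{relax}), $Y^n_{t+}\to Y_{t+}$. Passing to the limit in $Y^n_{t+}\wedge U_t\le Y^n_t\le Y^n_{t+}\vee L_t$ and using $L\le Y\le U$, we get
\begin{equation}\label{right}
Y_t=\pi_t(Y_{t+}),\qquad t\in[0,T).
\end{equation}
For $\tau\in\Gamma$, on $\{\tau\notin J\}$ we have by (\ref{JX})
\[
L_\tau\vee\oL_{\tau-}\le\oL_{\tau+}\le Y_{\tau+}\le\uU_{\tau+}\le U_\tau\wedge\uU_{\tau-}.
\]
By (\ref{right}) and (\ref{left}), $Y_{\tau+}=Y_\tau=Y_{\tau-}$ there.
\end{proof}

\subsection{Existence and uniqueness of solutions}

By (\ref{min}), every regulated $X$ with $L\le X\le U$ satisfies
\begin{equation}\label{sign}
(Y^n-X)\,dR^n\le0.
\end{equation}

\begin{theorem}\label{tC}
RBSDE$(\xi,f+dV,L,U)$ has a solution with first component in $\DD^p$ if and only if \textup{(S3)} holds. This solution is unique, and its first component is the limit $Y$ of every admissible scheme.
\end{theorem}
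\begin{proof}
Let $(Y',Z',R')$ be a solution with $Y'\in\DD^p$. Then (S3) holds with $X=Y'$. Choose $\Lambda\ge|Y'|$ and apply Proposition \ref{abstract} to $Y^1,Y',Y^2,Y',\dots$ This gives $Y'=Y$. The first component determines the other two, so the solution is unique.

Now assume (S3) and take an admissible scheme with $G=J$. By Theorem \ref{tB}, a.s.\ $Y^n\to Y$ uniformly.

{\bf Step 1.} We show that $\int_0^T|Z^n_r|^2dr$ and $|R^n|_T$ are bounded in probability. Let $X=X_0-C+\int_0^\cdot H_r\,dB_r$ lie between the barriers. By (\ref{tan}), $\MM_{loc}+\VV$ is a lattice, so we may assume that $|X|\le\Lambda$. The jumps of $C$ are then bounded by $2\Lambda$. Hence we can decrease the chain $\{\tau_k\}$ so that $|C|_{\tau_k}$ and $\int_0^{\tau_k}|H_r|^2dr$ are bounded. By (\ref{sign}), Lemma \ref{energy} applies to $W=Y^n-X$ on $[0,\tau_k]$, with a constant $N$ independent of $n$. Thus $\sup_nE\int_0^{\tau_k}|Z^n_r|^2dr<\infty$.

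Between the points of $D_n\cup D'_n\cup G_n$ we have $\mathrm{sgn}(W)\,dR^n=-d|R^n|$. At each of these points,
\[
|W_r|+|\Delta^+R^n_r|=|Y^n_{r+}-X_r|\le|W_{r+}|+|\Delta^+C_r|,
\]
and similarly $|W_{r-}|+|\Delta^-R^n_r|\le|W_r|+|\Delta^-C_r|$. Applying (\ref{tan}) to $\pm W$ between the points and summing, we get
\[
E|R^n|_{\tau_k}\le E\Big(2k+|C|_{\tau_k}+\int_0^{\tau_k}(\psi_r+\lambda|Z^n_r|)\,dr\Big),
\]
which is bounded in $n$.

{\bf Step 2.} Put $s_{n,m}=\sup_t|Y^n_t-Y^m_t|$. By (\ref{ito}),
\begin{align*}
\int_0^T|Z^n_r-Z^m_r|^2dr&\le2s_{n,m}\Big(\lambda\int_0^T|Z^n_r-Z^m_r|\,dr+|R^n|_T+|R^m|_T\Big)\\
&\quad-2\int_0^T(Y^n_r-Y^m_r)(Z^n_r-Z^m_r)\,dB_r.
\end{align*}
By Step 1, the right-hand side tends to zero in probability as $n,m\to\infty$. So there is $Z\in\HH$ with $\int_0^T|Z^n_r-Z_r|^2dr\to0$ in probability. Define $R$ by (\ref{eq}). By (H1), (H4) and dominated convergence, $R^n\to R$ uniformly in probability. By Step 1, $R\in\VV$.

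{\bf Step 3.} It remains to check (\ref{min}). For the jumps of $R$ it follows from (\ref{left}) and (\ref{right}). For the continuous part, pass to a subsequence along which a.s.\ $R^n\to R$ uniformly, and fix $\omega$. Let $O$ be the union of the open intervals on which $\inf(Y-L)>0$. On such an interval $R^n$ is nonincreasing for large $n$, and hence so is $R$. Thus $dR^+$ does not charge $O$. If $Y_{r-}>\oL_{r-}$, then $O$ contains an interval $(r-h,r)$, and only countably many such $r$ lie outside $O$. So the continuous part of $R^+$ does not charge $\{r:Y_{r-}>\oL_{r-}\}$. The argument for $R^-$ is the same.
\end{proof}

\section{Strong convergence of the control processes}\label{s5}

\subsection{Announcing arrays}

Admissibility alone does not give convergence of $Z^n$ in the quadratic norm. The example below is close in spirit to the counterexample of Dellacherie and Dol\'eans-Dade \cite{DD} on approximate Laplacians.

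\begin{example}
Let $d=1$ and $\sigma=\inf\{t\le T:B_t=1\}$, with $\inf\emptyset=\infty$. Take $f=0$, $V=0$, $L_t=\one_{\{t<\sigma\}}$, $U=2$ and $\xi=L_T$. The solution is $(L,0,1-L)$. The barriers have no right jumps, so the scheme of \cite{KRS2} is the classical one on $(0,T]$.

We have $Y^n=0$ and $Z^n=0$ after $\sigma$. On $(0,\sigma\wedge T]$ the process $w=1-Y^n$ satisfies $dw=nw\,dt-Z^n\,dB$, with final value $\one_{\{\sigma\le T\}}$. The process $v=\exp(\sqrt{2n}(B-1))$ satisfies $dv=nv\,dt+\sqrt{2n}\,v\,dB$. It\^o's formula for $(w-v)^2$ and for $v^2$ gives
\begin{gather*}
E\int_0^{\sigma\wedge T}|Z^n_r+\sqrt{2n}\,v_r|^2dr\le Ev_T^2\one_{\{\sigma>T\}}\to0,\\
E\int_0^{\sigma\wedge T}2nv_r^2\,dr=\tfrac12\big(Ev_{\sigma\wedge T}^2-v_0^2\big)\to\tfrac12P(\sigma\le T).
\end{gather*}
Hence $E\int_0^T|Z^n_r-Z_r|^2dr\to\frac12P(\sigma\le T)>0$.
\end{example}

The remedy is to place a point of $D_n$ just before each possible left jump. It must be so close to the jump that the continuous penalty has no time to act in between.

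\begin{definition}
Let $\sigma$ be a stopping time with values in $(0,T]\cup\{\infty\}$. An array $(D_n)$ \emph{announces} an optional process $X$ at $\sigma$ if there are stopping times $\rho_n$ with the following properties.
\begin{enumerate}[(a)]
\item With probability tending to one, either $\rho_n=\sigma=\infty$, or $\sigma\le T$, $\rho_n$ is the last point of $D_n$ strictly before $\sigma$, and $\sigma-\rho_n\le n^{-2}$.
\item $X_{\rho_n}\to\oX_{\sigma-}$ in probability on $\{\sigma\le T\}$, in the topology of $[-\infty,\infty]$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{announce}
Let $X$ be optional, and let $\sigma_1,\sigma_2,\dots$ be stopping times with values in $(0,T]\cup\{\infty\}$ and disjoint graphs. There is an array $(D_n)$ which announces $X$ at every $\sigma_i$ and whose union controls $X$.
\end{proposition}
\begin{proof}
Let $\sigma$ be one of the $\sigma_i$, and let $\alpha_l$ announce it. Put $\eta=\one_{\{\sigma\le T\}}\arctan\oX_{\sigma-}$ and $M_t=E(\eta|\FF_t)$. Then $M$ is continuous and $M_\sigma=\eta$ on $\{\sigma\le T\}$. Therefore the optional set
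\[
\{t\le T:\alpha_l<t<\sigma,\ |\arctan X_t-M_t|<1/l\}
\]
has nonempty sections a.s.\ on $\{\sigma\le T\}$. Its sections are empty on $\{\alpha_l\ge T\}$. Choose a stopping time $\rho^l$ with graph in this set such that $P(\sigma\le T,\rho^l=\infty)\le1/l$. As $l\to\infty$, we have $P(\sigma=\infty,\rho^l<\infty)\to0$. On $\{\sigma\le T\}$, we have $\rho^l\to\sigma$ strictly from the left and $\arctan X_{\rho^l}\to\eta$, both in probability.

Let $(D^0_n)$ be an array whose union controls $X$, and put $D_0=\emptyset$. Given $D_{n-1}$, let $\tilde D_n$ be the union of $D_{n-1}$, $D^0_n$ and the graphs of $\sigma_1,\dots,\sigma_n$. Its sections are finite. So for each $i\le n$ we can take $\rho_{n,i}=\rho^l$ with $l$ so large that, outside an event of probability at most $n^{-2}$, either $\rho_{n,i}=\sigma_i=\infty$ or
\[
0<\sigma_i-\rho_{n,i}\le n^{-2},\qquad\tilde D_n\cap[\rho_{n,i},\sigma_i)=\emptyset,\qquad|\arctan X_{\rho_{n,i}}-\arctan\oX_{\sigma_i-}|\le1/n.
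\]
Let $D_n$ be the union of $\tilde D_n$ and the graphs of $\rho_{n,1},\dots,\rho_{n,n}$. The finite $\sigma_i$, $i\le n$, are distinct points of $\tilde D_n$. Hence, with probability at least $1-1/n$, the corresponding intervals $[\rho_{n,i},\sigma_i)$ are disjoint, and $\rho_{n,i}$ is the last point of $D_n$ before $\sigma_i$.
\end{proof}

Write $J\cap(0,T]$ as a union of disjoint graphs of stopping times $\sigma_i$. We call an admissible scheme with $G=\emptyset$ \emph{announcing} if $(D_n)$ announces $L+V$ and $(D'_n)$ announces $-U-V$ at every $\sigma_i$. This property is preserved by the transformation of Remark \ref{norm}.

\subsection{Convergence in the quadratic norm}

\begin{theorem}\label{tD}
There is an announcing scheme whose arrays depend only on $L$, $U$ and $V$. Assume \textup{(S3)}, and let $(Y,Z,R)$ be the solution of RBSDE$(\xi,f+dV,L,U)$ with $Y\in\DD^p$. For an admissible scheme,
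\begin{equation}\label{Zp}
\int_0^T|Z^n_r-Z_r|^\gamma\,dr\to0\quad\text{in probability}
\end{equation}
in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\gamma\in(0,2)$;
\item $\gamma=2$ and $\{\Delta^-R\ne0\}\subset G$, which is so if $J\subset G$;
\item $\gamma=2$ and the scheme is announcing.
\end{enumerate}
If $R\in\VV^p$, and in particular under the generalized Mokobodzki condition, then in each of these cases
\begin{equation}\label{Zm}
E\Big(\int_0^T|Z^n_r-Z_r|^\gamma\,dr\Big)^{q/\gamma}\to0.
\end{equation}
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{announce}. Put $\delta^n=Y^n-Y$, $\zeta^n=Z^n-Z$ and $C^n=R^n-R$. The jumps of $R$ are bounded by $2\Lambda$, so we may decrease the chain $\{\tau_k\}$ to make $|R|_{\tau_k}$ and $\int_0^{\tau_k}|Z_r|^2dr$ bounded. By (H1), (H2) and (\ref{sign}),
\begin{equation}\label{drift}
\delta^n\big[(f(r,Y^n_r,Z^n_r)-f(r,Y_r,Z_r))\,dr+dC^n\big]\le\lambda|\delta^n_r||\zeta^n_r|\,dr-\delta^n\,dR.
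\end{equation}
By Lemma \ref{energy}, every moment of $\int_0^{\tau_k}|\zeta^n_r|^2dr$ is bounded in $n$.

{\bf Step 1.} We show that for stopping times $\alpha\le\beta\le\tau_k$,
\begin{equation}\label{key}
\limsup_{n\to\infty}E\Big(\int_\alpha^\beta|\zeta^n_r|^2dr+\sum_{\alpha\le r<\beta}(\Delta^+C^n_r)^2\Big)\le E\sum_{\alpha<r\le\beta,\ r\notin G}(\Delta^-R_r)^2.
\end{equation}
Denote the right-hand side by $\Sigma$. Outside $G$ we have $\Delta^-C^n=-\Delta^-R$. So by (\ref{ito}) and (\ref{drift}), the expectation on the left is at most
\[
E(\delta^n_\beta)^2+2\lambda E\int_\alpha^\beta|\delta^n_r||\zeta^n_r|\,dr-2E\int_\alpha^\beta\delta^n\,dR-\Sigma.
\]
On $[0,\tau_k]$, $\delta^n$ is bounded and tends to zero pointwise. Hence the first two terms tend to zero. By (\ref{dleft}), $\delta^n_{r-}\to-\one_{\{r\notin G\}}\Delta^-R_r$. Hence $-2E\int_\alpha^\beta\delta^n\,dR\to2\Sigma$ by dominated convergence. This proves (\ref{key}). Taking $\alpha=0$ and $\beta=\tau_k$ gives case (ii). Recall that $\{\Delta^-R\neq0\}\subset J$ by Theorem \ref{tB}.

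{\bf Step 2.} We prove case (i). Let $\theta_j$ be given by (\ref{part}) with $X=Y$. Let $\beta_j$ be the maximum of $\theta_j$ and a term of a sequence announcing $\theta_{j+1}$. On $(\theta_j,\beta_j]$ we have $|\Delta^-R|\le2\eps$. By (\ref{key}), for every $m$,
\[
\limsup_{n\to\infty}E\sum_{j<m}\int_{\theta_j}^{\beta_j}|\zeta^n_r|^2dr\le2\eps E|R|_{\tau_k}.
\]
By the choice of $m$ and of the $\beta_j$, the set $[0,\tau_k]\setminus\bigcup_{j<m}(\theta_j,\beta_j]$ can be given arbitrarily small measure $dt\otimes P$. Hence $\zeta^n\to0$ in measure. Since $\zeta^n$ is bounded in $L^2(dt\otimes P)$ on $[0,\tau_k]$, we get $E\int_0^{\tau_k}|\zeta^n_r|^\gamma dr\to0$ for $\gamma<2$.

{\bf Step 3.} We prove case (iii). Fix $\sigma=\sigma_i$, and let $\rho_n$ be the times with which $(D_n)$ announces $L$ at $\sigma$. Put
\[
\bar\sigma=\sigma\wedge\tau_k,\qquad\alpha_n=\rho_n\wedge\bar\sigma,\qquad\beta_n=\inf\{t>\alpha_n:t\in D_n\}\wedge(\alpha_n+n^{-2})\wedge\bar\sigma.
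\]
By property (a), $P(\beta_n=\bar\sigma)\to1$, and $\alpha_n\to\bar\sigma$ in probability. The process $R^n$ has no left jumps, and it has no positive right jumps in $(\alpha_n,\beta_n)$. Moreover $n(Y^n-L)^-\le2nk$ there. So on $\{\alpha_n<\beta_n\}$,
\[
Y^n_{\alpha_n+}\le E\Big(Y^n_{\beta_n}+\int_{\alpha_n}^{\beta_n}(\psi_r+\lambda|Z^n_r|+2nk)\,dr\Big|\FF_{\alpha_n}\Big).
\]
Since $\beta_n-\alpha_n\le n^{-2}$, the variable under the conditional expectation tends to $Y_{\bar\sigma}$ in $\LL^1$. The martingale $E(Y_{\bar\sigma}|\FF_t)$ is continuous, so the right-hand side tends to $Y_{\bar\sigma}$ in probability.

Consider the event $\{\sigma\le\tau_k,\,\Delta^-R_\sigma>0\}$. On it $\oL_{\sigma-}=Y_{\sigma-}$ by (\ref{left}). Write $o(1)$ for variables that tend to zero in probability. By the above and property (b), on this event
\[
\Delta^+R^n_{\rho_n}=Y^n_{\rho_n}-Y^n_{\rho_n+}\ge L_{\rho_n}-Y_\sigma-o(1)=\Delta^-R_\sigma-o(1).
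\]
Also $\Delta^+R_{\rho_n}=o(1)$, because $\rho_n$ tends to $\sigma$ strictly from the left and $R$ is regulated. Thus
\[
|\Delta^+C^n_{\rho_n}|\ge|\Delta^-R_\sigma|-o(1).
\]
On $\{\sigma\le\tau_k,\,\Delta^-R_\sigma<0\}$ the same holds for the times supplied by $(D'_n)$.

For fixed $m$, with probability tending to one, the points obtained in this way for $\sigma_1,\dots,\sigma_m$ are distinct and lie in $[0,\tau_k)$. The $\sigma_i$ exhaust the left jumps of $R$. Applying Fatou's lemma and then letting $m\to\infty$, we get
\[
\liminf_{n\to\infty}E\sum_{r<\tau_k}(\Delta^+C^n_r)^2\ge E\sum_{r\le\tau_k}(\Delta^-R_r)^2.
\]
Comparing this with (\ref{key}), we conclude that $E\int_0^{\tau_k}|\zeta^n_r|^2dr\to0$.

{\bf Step 4.} Let $R\in\VV^p$. Under the generalized Mokobodzki condition this holds by \cite[Theorems 3.8 and 3.9]{KRS2} and uniqueness. Then $N=2\sup_t\Lambda_t+|R|_T$ belongs to $\LL^q$. By (\ref{drift}) and Lemma \ref{energy},
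\[
\sup_nE\Big(\int_{\tau_k}^T|\zeta^n_r|^2dr\Big)^{q/2}\le cE\big(N^q\one_{\{\tau_k<T\}}\big),
\]
and the right-hand side tends to zero as $k\to\infty$. All moments on $[0,\tau_k]$ are bounded in $n$, so the variables $(\int_0^T|\zeta^n_r|^2dr)^{q/2}$ are uniformly integrable. By H\"older's inequality, so are the variables in (\ref{Zm}). Hence (\ref{Zp}) implies (\ref{Zm}).
\end{proof}

\begin{remark}
In cases (ii) and (iii), equation (\ref{eq}) shows that $\sup_t|R^n_t-R_t+Y^n_t-Y_t|\to0$ in probability. Hence $R^n_\tau\to R_\tau$ in probability for every $\tau\in\Gamma$. In case (ii), Theorem \ref{tB} shows that this convergence is uniform in time.
\end{remark}

\end{document}
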